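\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\prob}{\mathbb P}
\DeclareMathOperator{\mean}{\mathbb E}
\DeclareMathOperator{\nul}{null}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\SOL}{\mathsf{SOL}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ac}{\alpha_{\mathrm c}}

\title{A Local-to-Global Principle and the Nullity of Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which partial assignments of a random $k$-SAT formula extend to solutions, when the assignment may be chosen after seeing the formula. For every $k\geq3$ and every clause density below the satisfiability threshold, we show that with high probability \emph{every} assignment of $f\leq\delta n$ variables either extends to a solution or is contradicted by fewer than $2f$ clauses. For large $k$ we determine how far this principle reaches. At density $c\,2^k\log2$, every assignment of up to $(1-c-o_k(1))n$ variables that creates no short clause extends, and it has $2^{n-f-cn\pm o_k(1)n}$ extensions. This gives a rank--nullity theorem for random $k$-SAT. The largest number of variables that can be given arbitrary values is $(\min\{1/2,1-c\}+o_k(1))n$, and it is $(1-c+o_k(1))n$ if the variables are chosen adaptively.
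\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
A random $k$-CNF formula $\varphi$ with $n$ variables and $m$ clauses is the conjunction of $m$ independent clauses, each uniform among the $2^k\binom nk$ clauses on $k$ distinct variables. Chv\'atal and Reed~\cite{CR} conjectured that there is a number $\ac(k)$ such that, when $m/n\to\alpha$,
\begin{equation}\label{threshold}
\lim_{n\to\infty}\prob(\varphi\in\SAT)=
\begin{cases}1,&\text{if }\alpha<\ac(k),\\0,&\text{if }\alpha>\ac(k).\end{cases}
\end{equation}
Friedgut~\cite{Fr} proved that the transition is sharp, and Achlioptas and Peres~\cite{AP} located it at $2^k\log2-O(k)$. Ding, Sly and Sun~\cite{DSS} proved~\eqref{threshold} for large $k$. Carenini~\cite{Ca2} has now proved it for every $k\geq3$; see also~\cite{OAI,Ga,Pa}. Achlioptas and Vorobyev~\cite{AV} have determined the threshold, with $\ac(3)=4.2667\ldots$

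Below the threshold, one may ask how much freedom the formula leaves. Basse-O'Connor, Overgaard and Skj{\o}tt~\cite{BOS} proposed to measure this by the number of variables that can be fixed without losing satisfiability, in analogy with the nullity of a linear system. For a set of values chosen independently of the formula, they found that this number has order $n^{1/2}$ when $k=2$ and $0<\alpha<1$, and order $n^{2/3}$ when $k=3$ and $0<\alpha<3.145$. The case $k=2$, $\alpha=1$ is treated in~\cite{BS}.

For $k=3$, the failure at $n^{2/3}$ variables has a simple cause: one clause has all its literals set to false. Any search procedure would notice this and avoid it. The harder question is whether there are also hidden dead ends, that is, partial assignments which look consistent on every small part of the formula but have no extension. Near the threshold the solutions lie in small, well-separated clusters~\cite{ART}, so such dead ends might be expected. Moreover, a search procedure chooses its values after reading the formula, so an answer should cover all partial assignments at once.

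Two earlier lines of work come close to this question. The local lemma controls all assignments of a suitable set of marked variables, but at densities exponentially smaller in $k$ than the threshold (see~\cite{GGGY}). The decimation process~\cite{CP} fixes linearly many variables at high densities, but it copies their values from a solution.

\subsection{Main result}
We describe a partial assignment by the set $\cL\subseteq\pm[n]$ of literals that it makes true. The set is \emph{consistent} if it contains no pair $v,-v$, and $\varphi_\cL$ denotes the formula with these values substituted. We say that $\cL$ \emph{extends} if $\varphi_\cL\in\SAT$. An \emph{obstruction} for $\cL$ is a set of clauses of $\varphi$ that have no common solution agreeing with $\cL$. Throughout, w.h.p.\ means with probability tending to $1$ as $n\to\infty$, with $k$ fixed.

\begin{theorem}[Local-to-global principle]\label{main}
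Let $k\geq3$, $0<\alpha<\ac(k)$ and $0<\eta\leq1/2$. There is $\delta>0$ such that a random $k$-CNF formula $\varphi$ with $m\leq\alpha n$ clauses has the following property w.h.p. Every consistent $\cL$ with $|\cL|\leq\delta n$ either extends or has an obstruction with fewer than
\[
\frac{|\cL|}{k-2-\eta}
\]
clauses.
\end{theorem}

\begin{remark}
The range of $\alpha$ is the whole satisfiable phase. The denominator corresponds to a chain of unit propagations, which needs $k-2$ fixed variables for each further clause. The size of the obstruction is bounded in terms of $|\cL|$ alone, so the conclusion is strongest when $\cL$ is small. In particular, the restricted formulas studied in~\cite{BOS} are governed by their small subformulas at every density below $\ac(k)$.
\end{remark}

Call a set $S$ of variables \emph{free} if all $2^{|S|}$ assignments of $S$ extend.

\begin{corollary}\label{cor}
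In the setting of Theorem~\ref{main}, the following hold w.h.p.
\begin{enumerate}[label=(\roman*)]
\item Every clause on $w\leq\delta n$ distinct variables that is a logical consequence of $\varphi$ follows from fewer than $w/(k-2-\eta)$ clauses of $\varphi$.
\item If $k\geq4$, then every set of at most $\delta n$ variables that meets each clause in at most $k-3$ variables is free.
\end{enumerate}
\end{corollary}

\subsection{The search tree}
Theorem~\ref{main} says that the first $\delta n$ levels of a search tree contain no hidden dead ends, whatever the order of the variables. For large $k$ we can say how deep the hidden dead ends lie. Write
\begin{equation}\label{density}
m/n\longrightarrow c\,2^k\log2,\qquad 0<c<1.
\end{equation}
The expected number of solutions is then about $2^{(1-c)n}$, so $cn$ plays the role of the rank of the formula.

\begin{definition}
A consistent set $\cL$ is \emph{$w$-safe} if every clause of $\varphi$ that is not satisfied by $\cL$ has at least $w$ unfixed variables.
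\end{definition}

\begin{theorem}[Extension and counting]\label{large}
For every $0<\epsilon<1/2$ there is $k_0$ such that the following holds w.h.p.\ for $k\geq k_0$ and $m$ as in~\eqref{density}. Every $\epsilon k$-safe set $\cL$ with $|\cL|\leq(1-c-\epsilon)n$ extends, and
\begin{equation}\label{count}
\Bigl|\log_2|\SOL(\varphi_\cL)|-\bigl(n-|\cL|-cn\bigr)\Bigr|\leq\frac{\epsilon n}2,
\end{equation}
where $\SOL(\varphi_\cL)$ is the set of solutions of $\varphi$ that agree with $\cL$.
\end{theorem}

Thus each fixed variable costs one bit on average, however the variables and values are chosen, until the solutions are nearly exhausted. The proof uses neither the second moment method nor a sharp threshold theorem. For $\cL=\emptyset$ it recovers the leading term of the bound in~\cite{AP}.

\subsection{Rank and nullity}
We can now give the analogy with linear algebra an exact form.

\begin{definition}
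The \emph{nullity} $\nul(\varphi)$ of a satisfiable formula is the largest size of a free set. For the \emph{adaptive nullity} $\nul^*(\varphi)$, consider a game in which we repeatedly name an unfixed variable and an opponent chooses its value. Then $\nul^*(\varphi)$ is the largest $d$ for which we can ensure that the assignment extends after $d$ rounds.
\end{definition}

These are the VC dimension and the Littlestone dimension~\cite{Li} of the solution set; the former is studied for worst-case $k$-CNF formulas in~\cite{FGT}. One always has
\begin{equation}\label{chain}
\nul(\varphi)\leq\nul^*(\varphi)\leq\log_2|\SOL(\varphi)|.
\end{equation}
For a solvable linear system over $\mathbb F_2$, all three quantities equal the usual nullity.

\begin{theorem}[Rank--nullity]\label{nullity}
For every $0<\epsilon<1/2$ there is $k_0$ such that, for $k\geq k_0$ and $m$ as in~\eqref{density} with $\epsilon\leq c\leq1-\epsilon$, w.h.p.
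\[
\Bigl|\frac{\nul(\varphi)}n-\min\Bigl\{\frac12,\,1-c\Bigr\}\Bigr|\leq\epsilon
\qquad\text{and}\qquad
\Bigl|\frac{\nul^*(\varphi)}n-(1-c)\Bigr|\leq\epsilon.
\]
The lower bounds are achieved by a set and a strategy that can be computed in polynomial time.
\end{theorem}

So the nullity has a transition at half the satisfiability threshold. Below that point it is limited by single clauses, and above it by the number of solutions. The Sauer--Shelah lemma gives only the weaker bound $H(\nul(\varphi)/n)\geq1-c-o_k(1)$ when $\nul(\varphi)\leq n/2$, where $H$ is the binary entropy in bits.

The adaptive strategy efficiently builds a complete binary search tree of depth $(1-c-\epsilon)n$ in which every leaf extends. This holds although the best known polynomial-time algorithms find solutions only for $c=O(\log k/k)$~\cite{CO}.

Theorems~\ref{large} and~\ref{nullity} are asymptotic in $k$. We do not determine the best $\delta$ in Theorem~\ref{main}, or the nullity, for small $k$.

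\subsection{Structure}
Section~\ref{secsketch} outlines the argument and credits the ideas that it borrows. Section~\ref{secprelim} sets up the notation. Section~\ref{secproof} contains the proofs. The only result on random formulas that we use without proof is the first line of~\eqref{threshold}, and it is needed only for Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Sketch of proof}\label{secsketch}
There are exponentially many sets $\cL$, so we need an exponentially small failure probability for each. No such bound holds for the event $\varphi_\cL\notin\SAT$ itself, since small obstructions occur with at least polynomial probability. We must therefore separate the local failures from the global ones.

We add the clauses one at a time and follow a measure $\Theta$ of the size of the solution set. (Following a count while constraints are added is a standard device; see for example~\cite{JKV}.) Most clauses reduce $\Theta$ by a small factor, and the total loss from these is concentrated. The trouble comes from \emph{destructive} clauses, which remove a fixed proportion of $\Theta$ and may remove all of it. A destructive clause is unlikely, even if one of its literals is prescribed.

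Take the last destructive clause, choose one of its literals, and impose that literal from the beginning. The clause is now harmless, but the earlier history has changed. Take the last destructive clause before it in the new history, and repeat. The times strictly decrease, so a run of $r$ steps is described by an unordered set of $r$ times and $r$ literals. A union bound then shows that long runs are exponentially unlikely. This counting is in the spirit of Moser and Tardos~\cite{MT}. When the run stops, its pieces combine into a single history with no destructive clause, and we get a lower bound on $\Theta$.

The chosen literals must remain consistent with one another and with $\cL$. This is where the absence of small obstructions is used. The argument for this step adapts the resolution lower bounds of Chv\'atal and Szemer\'edi~\cite{CS} and of Ben-Sasson and Wigderson~\cite{BW}.

For large $k$ we simply take $\Theta(A)=|A|$. For general $k$ we let $\Theta(A)$ be the probability that $A$ survives a random partial assignment together with a random number of fresh clauses. The number of fresh clauses is distributed so that each real clause has a known mean cost. The random partial assignment ensures that few literals are nearly forced, which makes destructive clauses rare. To bound $\Theta$ at the start, we use a multiplicative form of Carenini's comparison between one short clause and several long ones~\cite{Ca1,Ca2}; see~\cite{Ga} for an account of the additive form.

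\section{Preliminaries}\label{secprelim}

\subsection{Literals and fixing variables}
The literal $\pm v$ is true at $x\in\{-1,1\}^n$ if $x_v=\pm1$. For a set $\cL$ of literals, $B(\cL)$ is the set of points at which all of them are true. It is empty if $\cL$ is inconsistent. For $A\subseteq\{-1,1\}^n$ and a literal, clause or formula $F$, we write $A\land F$ for the set of points of $A$ that satisfy $F$. We also put $A\land\cL=A\cap B(\cL)$. In this notation $\SOL(\varphi_\cL)=B(\cL)\land\varphi$. Logarithms without a subscript are natural.

\subsection{Random CNF formulas}
A \emph{loose} $j$-clause consists of $j$ independent uniform literals, so it may repeat a variable. A loose formula is a conjunction of independent loose $k$-clauses. Conditioned on having no clause with a repeated variable, it is a random $k$-CNF formula. For $m=O(n)$, the probability $\prod_{i<k}(1-i/n)^m$ of this condition is bounded away from zero. This has two consequences.
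\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A property that holds w.h.p.\ for loose formulas with $O(n)$ clauses also holds w.h.p.\ for random $k$-CNF formulas.
\item\label{T2} If $\beta<\ac(k)$, then by~\eqref{threshold} a loose formula with at most $\beta n$ clauses is satisfiable with probability bounded away from zero.
\end{enumerate}
All probabilities in Section~\ref{secproof} are computed for loose formulas and transferred by~\ref{T1}.

\subsection{Obstructions and resilience}
Let $\mu(\cL)$ be the least size of an obstruction for $\cL$. Thus $\mu(\cL)=0$ exactly when $\cL$ is inconsistent, and $\mu(\cL)=\infty$ exactly when $\cL$ extends. The function $\mu$ is non-increasing in $\cL$, and for every literal $l$,
\begin{equation}\label{subadd}
\mu(\cL)\leq\mu(\cL\cup\{l\})+\mu(\cL\cup\{-l\}).
\end{equation}

\begin{definition}
Consider a game of $t$ rounds. In each round the first player names a clause of $\varphi$, and the second player selects one of its literals. A consistent set $\cL$ is \emph{$t$-resilient} if the second player can ensure that $\cL$ together with the selected literals is consistent.
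\end{definition}

\section{The proof}\label{secproof}

\subsection{Lemmas}
The first lemma is due to Tarsi; see~\cite{AL}. We include the short proof.

\begin{lemma}\label{tarsi}
Let $G$ be an inclusion-minimal obstruction for a consistent set $\cL$. Then no clause of $G$ is satisfied by $\cL$, and fewer than $|G|$ unfixed variables occur in $G$.
\end{lemma}
\begin{proof}
The first claim follows from minimality. For $G'\subseteq G$, let $V(G')$ be the set of unfixed variables in $G'$. If $|V(G')|\geq|G'|$ for all $G'$, then Hall's theorem gives each clause a variable of its own, and $G$ has a solution in $B(\cL)$. Hence there is an inclusion-maximal $G'$ with $|V(G')|<|G'|$.

Suppose that $G'\neq G$. Then $G'$ has a solution in $B(\cL)$. By maximality, $|V(G'')\setminus V(G')|\geq|G''|$ for every $G''\subseteq G\setminus G'$. Hall's theorem then lets us satisfy the remaining clauses by changing only unfixed variables outside $V(G')$. This is a contradiction.
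\end{proof}

\begin{lemma}\label{gap}
Let $s\geq2$ and $\mu(\cL)>s$. Suppose that $\mu(\cL\cup\cK)\notin(s/2,s]$ for every set $\cK$ of at most $t+k$ literals. Then $\cL$ is $t$-resilient.
\end{lemma}
\begin{proof}
The second player maintains $\mu(\cL\cup\cK)>s$, where $\cK$ is the set of selected literals. Suppose that the clause $l_1\lor\dots\lor l_k$ allows no such move. Then $\mu(\cL\cup\cK\cup\{l_i\})\leq s/2$ for every $i$.

Put $\cK_i=\cK\cup\{-l_1,\dots,-l_i\}$. We have $\mu(\cL\cup\cK_k)\leq1\leq s/2$. If $\mu(\cL\cup\cK_i)\leq s/2$, then~\eqref{subadd} and monotonicity give $\mu(\cL\cup\cK_{i-1})\leq s$, and hence $\mu(\cL\cup\cK_{i-1})\leq s/2$. By downward induction, $\mu(\cL\cup\cK)\leq s/2$, a contradiction.
\end{proof}

The next two lemmas verify the hypothesis of Lemma~\ref{gap} in our two settings.

\begin{lemma}\label{expand1}
Let $k\geq3$, $\alpha>0$, $m\leq\alpha n$ and $0<\eta\leq1/2$. There is $\sigma>0$ such that w.h.p., for every consistent $\cL$,
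\[
\mu(\cL)\leq\sigma n\quad\Longrightarrow\quad\mu(\cL)<\frac{|\cL|}{k-2-\eta}\leq2|\cL|.
\]
\end{lemma}
\begin{proof}
Let $1\leq j\leq n/k$ and $u=\lfloor(k-1-\eta)j\rfloor$. The probability that some $j$ clauses use at most $u$ variables is at most
\[
\binom mj\binom nu\Bigl(\frac un\Bigr)^{kj}
\leq\Bigl(\frac{e\alpha n}j\Bigr)^je^{kj}\Bigl(\frac{kj}n\Bigr)^{(1+\eta)j}
=\Bigl[\alpha e^{k+1}k^{1+\eta}\Bigl(\frac jn\Bigr)^\eta\Bigr]^j.
\]
For small $\sigma$, the bracket is at most $1/2$ for $j\leq\sigma n$, and it tends to zero for each fixed $j$. So the sum over $j\leq\sigma n$ tends to zero. On the complementary event, Lemma~\ref{tarsi} shows that a smallest obstruction of size $j\leq\sigma n$ satisfies $(k-1-\eta)j<j+|\cL|$.
\end{proof}

\begin{lemma}\label{expand2}
For $0<\gamma<1$ there is $\tau>0$ such that the following holds for all large $k$ and $m\leq2^kn$. W.h.p.\ every $\gamma k$-safe set is $t$-resilient for every integer $1\leq t\leq\tau n/3$.
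\end{lemma}
\begin{proof}
Put $\tau=\frac12\,8^{-2/\gamma}$, and assume that $\gamma k\geq6$ and $k\geq7$. For $1\leq j\leq\tau n$, consider the event that there are $j$ clauses, each of which has at least $\gamma k$ of its variables in one common set of $2j$ variables. Its probability is at most
\[
\binom mj\binom n{2j}\Bigl[2^k\Bigl(\frac{2j}n\Bigr)^{\gamma k}\Bigr]^j
\leq\Bigl[2e^34^k\Bigl(\frac{2j}n\Bigr)^{\gamma k-3}\Bigr]^j.
\]
The last bracket is at most $2e^32^{-k}<1/2$, and it tends to zero for fixed $j$. So w.h.p.\ none of these events occurs.

Now let $\cL$ be $\gamma k$-safe, let $\cL\cup\cK$ be consistent, and suppose that $j=\mu(\cL\cup\cK)\leq\tau n$. By Lemma~\ref{tarsi}, each clause of a smallest obstruction has at least $\gamma k$ variables that are not fixed by $\cL$. All of these lie in a set of fewer than $j+|\cK|$ variables. Therefore $j<|\cK|$. In particular $\mu(\cL)>\tau n$, and Lemma~\ref{gap} applies with $s=\tau n$ when $n$ is large.
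\end{proof}

\subsection{Destructive clauses}
This subsection contains the central estimate. Let $\Theta$ be a non-negative increasing function on the subsets of $\{-1,1\}^n$, with $\Theta(\emptyset)=0$. For $\Theta(A)>0$ and a clause $C$, put
\[
\pi(A,C)=1-\frac{\Theta(A\land C)}{\Theta(A)}\in[0,1].
\]

\begin{proposition}\label{witness}
Let $\varphi=C_1\land\dots\land C_m$ be a loose formula, let $C$ be a loose $k$-clause, and let $\cL$ be a fixed consistent set. Let $t\geq1$ be an integer, $0<p<1$, and $\theta,y,a,q,h>0$. Assume the following.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $\Theta(B(\cL\cup\cK))\geq\theta e^y$ whenever $|\cK|\leq t$ and $\cL\cup\cK$ is consistent.
\item\label{P2} If $\Theta(A)\geq\theta$, then $\mean[\pi(A,C)]\leq a$.
\item\label{P3} If $\Theta(A)\geq\theta$, then for every position $i\in[k]$ and every literal $l$,
\[
\prob\bigl(\pi(A,C)>p\bigm|\text{the $i$th literal of $C$ is $l$}\bigr)\leq q.
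\]
\end{enumerate}
Put $\kappa=((1-p)^{-h}-1)/p$. Then
\begin{equation}\label{key}
\prob\bigl(\cL\text{ is $t$-resilient and }\Theta(\SOL(\varphi_\cL))<\theta\bigr)
\leq\Bigl(\frac{emkq}t\Bigr)^t+e^{-hy+m\kappa a+mkq}.
\end{equation}
\end{proposition}

\begin{proof}
For a set $\cK$ of literals, put $A_i(\cK)=B(\cL\cup\cK)\land C_1\land\dots\land C_i$ and
\[
\pi_i(\cK)=
\begin{cases}
\pi(A_{i-1}(\cK),C_i),&\text{if }\Theta(A_{i-1}(\cK))\geq\theta,\\
0,&\text{otherwise.}
\end{cases}
\]
Call the time $i$ \emph{destructive for $\cK$} if $\pi_i(\cK)>p$.

A \emph{witness} of length $r\geq0$ is a sequence $W=((i_1,l_1),\dots,(i_r,l_r))$, where $m\geq i_1>\dots>i_r\geq1$ and the $l_j$ are literals. For $0\leq i\leq m$, put
\[
\cK(i)=\{l_j\colon i_j>i\}.
\]
The witness is \emph{realized} if, for every $j$, the literal $l_j$ occurs in $C_{i_j}$ and $i_j$ is destructive for $\cK(i_j)$. Its \emph{loss} is
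\[
Y(W)=\sum_{i}-\log\bigl(1-\pi_i(\cK(i))\bigr),
\]
where the sum is over those $i\in[m]\setminus\{i_1,\dots,i_r\}$ that are not destructive for $\cK(i)$.

\emph{Counting witnesses.} Fix $W$. The sets $\cK(i)$ are then non-random, so $A_{i-1}(\cK(i))$ is determined by $C_1,\dots,C_{i-1}$. We expose the clauses in order. At a time $i_j$, the requirement for $W$ to be realized has conditional probability at most $kq/(2n)$, by~\ref{P3}. At any other time, the factor contributed to $e^{hY(W)}$ has conditional mean at most $1+\kappa a$. This follows from~\ref{P2}, because $(1-x)^{-h}\leq1+\kappa x$ on $[0,p]$ by convexity. Hence
\[
\prob(W\text{ realized})\leq\Bigl(\frac{kq}{2n}\Bigr)^r,\qquad
\mean\bigl[1_{\{W\text{ realized}\}}e^{hY(W)}\bigr]\leq\Bigl(\frac{kq}{2n}\Bigr)^r(1+\kappa a)^m.
\]
There are $\binom mr(2n)^r$ witnesses of length $r$. So the probability that a witness of length $t$ is realized is at most $\binom mt(kq)^t\leq(emkq/t)^t$. By Markov's inequality, the probability that some realized witness has loss greater than $y$ is at most
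\[
e^{-hy}(1+\kappa a)^m\sum_r\binom mr(kq)^r\leq e^{-hy+m\kappa a+mkq}.
\]
It remains to show that $\Theta(\SOL(\varphi_\cL))\geq\theta$ if neither event occurs and $\cL$ is $t$-resilient.

\emph{Constructing a witness.} Start with the empty witness and $i_0=m+1$. Suppose that $j<t$ pairs have been chosen. If no time $i<i_j$ is destructive for $\{l_1,\dots,l_j\}$, stop. Otherwise let $i_{j+1}$ be the largest such time. Name $C_{i_{j+1}}$ in the resilience game, and let $l_{j+1}$ be the reply given by the second player's winning strategy.

Every witness obtained in this way is realized, so the construction stops at a witness $W$ of length $r<t$, and $Y(W)\leq y$. The set $\cL\cup\cK(0)$ is consistent. By the choice of the largest time at each step, no time $i\notin\{i_1,\dots,i_r\}$ is destructive for $\cK(i)$.

\emph{Combining the histories.} Put $D_i=A_i(\cK(i))$. By~\ref{P1} we have $\Theta(D_0)\geq\theta e^y$, while $D_m=\SOL(\varphi_\cL)$. If $i=i_j$, then $\cK(i-1)=\cK(i)\cup\{l_j\}$, and $l_j$ implies $C_i$. Thus
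\[
D_{i-1}=A_{i-1}(\cK(i))\land l_j\subseteq D_i,
\]
and $\Theta$ does not decrease. At any other time, $\cK(i-1)=\cK(i)$ and $D_i=D_{i-1}\land C_i$. Provided that $\Theta(D_{i-1})\geq\theta$, the logarithm of $\Theta$ then decreases by exactly the $i$th term of $Y(W)$. These terms sum to at most $y$, so induction gives $\Theta(D_i)\geq\theta$ for all $i$.
\end{proof}

\subsection{The cost of fixing variables}
For Theorem~\ref{main} we need a lower bound on the probability that a given linear-size assignment extends. Its exponent has the same order as the cost of falsifying no clause.

\begin{lemma}\label{cost}
Let $k\geq3$ and $0<\beta<\ac(k)$. There are $c_0,\epsilon_0>0$ with the following property. If $0<\epsilon\leq\epsilon_0$ and $n$ is large enough, then a loose formula $F$ with $\lfloor\beta n\rfloor$ clauses satisfies
\[
\prob(F_\cL\in\SAT)\geq e^{-c_0\epsilon^kn}
\]
for every consistent $\cL$ with $|\cL|\leq\epsilon n$.
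\end{lemma}
\begin{proof}
We may enlarge $\cL$ to size $\lceil\epsilon n\rceil$. Let $n'=n-|\cL|$. Delete from each clause all literals on fixed variables; it is enough to satisfy the shortened formula. Let $N_j$ be the number of clauses left with $j$ literals. Given these lengths, the clauses are independent loose clauses on $n'$ variables.

For small $\epsilon$ and large $n$, we have $\prob(N_0=0)\geq e^{-3\beta\epsilon^kn}$. Given $N_0=0$, the lengths are independent, and each equals $j$ with probability at most $2^k(|\cL|/n)^{k-j}$. So, conditionally w.h.p.,
\begin{equation}\label{Nj}
N_j\leq2^{k+1}\beta\epsilon^{k-j}n,\qquad1\leq j<k.
\end{equation}
We condition on lengths that satisfy $N_0=0$ and~\eqref{Nj}.

Let $\Gamma\geq1$ be a constant chosen below, and assume that $\gamma=\Gamma\epsilon\leq1$. Put $g_j=\lceil2\gamma^{j-k}\rceil\leq3\gamma^{j-k}$. Let $A\subseteq\{-1,1\}^{n'}$ be non-empty, and let $z\leq1/2$ be the proportion of literals that are false throughout $A$. Some point of $A$ satisfies a loose $j$-clause with probability $1-z^j$. Some point of $A$ satisfies $g_j$ independent loose $k$-clauses with probability at most $(1-z^k)^{g_j}\leq e^{-g_jz^k}$. By considering $z\leq\gamma$ and $z>\gamma$ separately, we see that $2z^j\leq2\gamma^j+g_jz^k$. Hence
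\[
1-z^j\geq e^{-2z^j}\geq e^{-2\gamma^j}e^{-g_jz^k}.
\]
Apply this with $A$ equal to the solution set of all the other clauses. It shows that replacing one $j$-clause by $g_j$ fresh $k$-clauses multiplies the probability of satisfiability by at most $e^{2\gamma^j}$.

Replace all the short clauses, one at a time. By~\eqref{Nj}, the product of these factors is at most $\exp(k2^{k+2}\beta\Gamma^k\epsilon^kn)$. The result is a loose formula on $n'$ variables with at most
\[
\beta n+3k2^{k+1}\beta n/\Gamma
\]
clauses. Fix $\beta'\in(\beta,\ac(k))$. For $\Gamma$ large and then $\epsilon_0$ small, this number is at most $\beta'n'$. The lemma now follows from~\ref{T2}.
\end{proof}

\subsection{The local-to-global principle}
\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\alpha<\alpha_1<\alpha_2<\ac(k)$, and then $0<p<1/2$ with $\alpha/(1-p)<\alpha_1$. Let $\sigma$ be given by Lemma~\ref{expand1}. We will choose $0<\epsilon\leq\min\{p,1/3\}$ small in terms of these constants. The constants $c_1,c_2$ below do not depend on $\epsilon$. Put
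\[
\lambda=\epsilon^{5/2},\qquad M=\lfloor\alpha_2n\rfloor,\qquad t=\lceil\epsilon^2n\rceil,\qquad\theta=e^{-\lambda\alpha_1n}.
\]

We define $\Theta$ from three independent auxiliary objects.
\begin{itemize}
\item The random consistent set $\cR$ contains $v$, contains $-v$, or contains neither, with probabilities $\epsilon/2$, $\epsilon/2$ and $1-\epsilon$, independently for each $v\in[n]$.
\item The formula $F_j$ consists of the first $j$ terms of an infinite sequence of independent loose $k$-clauses.
\item The integer $T\in\{0,\dots,M\}$ has $w_j=\prob(T=j)$ proportional to $e^{\lambda j}$.
\end{itemize}
Put
\[
\Theta(A)=\prob(A\land\cR\land F_T\neq\emptyset).
\]
This is a deterministic increasing function of $A$. Fix a consistent $\cL$ with $|\cL|\leq\epsilon^2n$. We check the hypotheses of Proposition~\ref{witness} for large $n$.

\emph{Verification of~\ref{P1}.} Let $\cL'=\cL\cup\cK$ be consistent, with $|\cK|\leq t$. Then $|\cL'|\leq3\epsilon^2n$. With probability at least $\frac12(1-\epsilon)^{3\epsilon^2n}$, the set $\cR$ uses no variable of $\cL'$ and has at most $2\epsilon n$ elements. In that case $\cL'\cup\cR$ is consistent and has at most $3\epsilon n$ elements. Since $T\leq M$ and $k\geq3$, Lemma~\ref{cost} with $\beta=\alpha_2$ gives
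\[
\Theta(B(\cL'))\geq e^{-c_1\epsilon^3n}.
\]
So~\ref{P1} holds with $y=(\lambda\alpha_1-c_1\epsilon^3)n$, which is positive for small $\epsilon$.

\emph{Verification of~\ref{P2}.} Let $\Theta(A)\geq\theta$, and put $s_j=\prob(A\land\cR\land F_j\neq\emptyset)$. We have $w_{j-1}=e^{-\lambda}w_j$ and $w_0\leq e^{-\lambda M}$. Therefore
\[
\mean[\Theta(A\land C)]=\sum_{j=0}^Mw_js_{j+1}\geq e^{-\lambda}\sum_{j=1}^Mw_js_j\geq e^{-\lambda}\bigl(\Theta(A)-e^{-\lambda M}\bigr).
\]
It follows that $\mean[\pi(A,C)]\leq1-e^{-\lambda}+e^{-\lambda M}/\theta$. The last term tends to zero, so~\ref{P2} holds with $a=\lambda$.

\emph{Verification of~\ref{P3}.} Let $\Theta(A)\geq\theta$. Call a literal $l$ \emph{costly} if $\Theta(A\land l)<(1-p)\Theta(A)$. If $\pi(A,C)>p$, then every literal $l$ of $C$ is costly, since $A\land l\subseteq A\land C$. We show that few literals are costly.

Let $E$ be the event $\{A\land\cR\land F_T\neq\emptyset\}$, so that $\prob(E)=\Theta(A)$. For any literal $l$, conditioning on the state of its variable in $\cR$ gives
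\[
\Theta(A\land l)=(1-\epsilon/2)\prob(E\mid l\in\cR).
\]
Put $u=p/2$. For a costly literal, Bayes' formula and $\epsilon\leq p$ give
\[
\prob(l\in\cR\mid E)\leq\frac\epsilon2\cdot\frac{1-p}{1-\epsilon/2}\leq\frac\epsilon2(1-u).
\]
Let $\mathcal H$ be a maximal consistent set of costly literals, and put $N=|\mathcal H\cap\cR|$. Without conditioning, $N$ is binomial with mean $\nu=\epsilon|\mathcal H|/2$. Given $E$, its mean is at most $(1-u)\nu$. By Jensen's inequality,
\[
e^{-u(1-u)\nu}\leq\mean[e^{-uN}\mid E]\leq\theta^{-1}\mean[e^{-uN}]\leq\theta^{-1}e^{-(u-u^2/2)\nu}.
\]
Hence $u^2\nu/2\leq\lambda\alpha_1n$, that is,
\[
|\mathcal H|\leq16\alpha_1p^{-2}\epsilon^{3/2}n.
\]
There are at most $2|\mathcal H|$ costly literals. Given one literal of $C$, the other $k-1$ are independent and uniform. They are all costly with probability at most $(|\mathcal H|/n)^{k-1}$. Since $k\geq3$, hypothesis~\ref{P3} holds with $q=c_2\epsilon^3$.

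\emph{Conclusion.} Take $h=1$, so that $\kappa=1/(1-p)$. The right-hand side of~\eqref{key} is at most
\[
(e\alpha kc_2\epsilon)^t+\exp\Bigl(-n\Bigl[\epsilon^{5/2}\Bigl(\alpha_1-\frac\alpha{1-p}\Bigr)-(c_1+\alpha kc_2)\epsilon^3\Bigr]\Bigr).
\]
Fix $\epsilon$ so small that this is at most $2e^{-\epsilon^3n}$ and that $\epsilon^2\leq\sigma/10$. There are at most $(2e/\delta)^{\delta n}$ sets of at most $\delta n$ literals. Choose $0<\delta\leq\epsilon^2$ with $\delta\log(2e/\delta)\leq\epsilon^3/2$. A union bound shows that w.h.p.\ every $t$-resilient $\cL$ with $|\cL|\leq\delta n$ has $\Theta(\SOL(\varphi_\cL))\geq\theta>0$, and so extends.

Assume also the conclusion of Lemma~\ref{expand1}, and let $\cL$ be consistent with $|\cL|\leq\delta n$. If $\mu(\cL)\leq\sigma n$, that lemma gives the required obstruction. Suppose that $\mu(\cL)>\sigma n$. For $|\cK|\leq t+k$ and large $n$, we have $2|\cL\cup\cK|\leq\sigma n/2$. So Lemma~\ref{expand1} gives $\mu(\cL\cup\cK)\notin(\sigma n/2,\sigma n]$. By Lemma~\ref{gap}, $\cL$ is $t$-resilient, and therefore it extends.
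\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), apply Theorem~\ref{main} to the negations of the literals of the clause. For (ii), suppose that an assignment $\cL$ of the set does not extend, and take a smallest obstruction, of size $j$. Let $\cL'$ be the part of $\cL$ on the variables of this obstruction. Then $\mu(\cL')=j$ and $|\cL'|\leq(k-3)j$. Theorem~\ref{main} gives $j<(k-3)j/(k-2-\eta)$, which is impossible.
\end{proof}

\subsection{Lower bound for large $k$}
We turn to Theorem~\ref{large}. Now $\Theta(A)=|A|$, so $\pi(A,C)$ is the proportion of $A$ that violates $C$, and
\[
\mean[\pi(A,C)]=2^{-k}.
\]
For large $n$ we have $m\leq2^kn$. Choose $0<\xi<1/2$ with $H(\xi)<\epsilon/2$.

Suppose that $|A|\geq2^{\epsilon n/2}$, and let $x,x'$ be independent uniform points of $A$. A Hamming ball of radius $\xi n$ has at most $2^{H(\xi)n}$ points. So $x$ and $x'$ differ in more than $\xi n$ coordinates with probability $1-o(1)$, uniformly in $A$. For such a pair, a uniform literal is false at both points with probability at most $(1-\xi)/2$. For any pair this probability is at most $1/2$. Consequently, for large $n$,
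\begin{equation}\label{second}
\mean\bigl[\pi(A,C)^2\bigm|\text{the $i$th literal of $C$ is $l$}\bigr]\leq b,\qquad\text{where }b=2^{2-k}(1-\xi)^{k-1}.
\end{equation}
Note that $mb\leq4(1-\xi)^{k-1}n$.

Put $h=20/\epsilon$. Since $\kappa\to h$ as $p\to0$, we can choose $p$ with $\kappa\leq(1+\epsilon/8)h$. Let $\tau$ be given by Lemma~\ref{expand2} with $\gamma=\epsilon$, and put $t=\lfloor\min\{\tau/3,\epsilon/8\}n\rfloor$. The constants $\xi,h,p,\tau$ depend only on $\epsilon$.

Fix a consistent $\cL$ with $|\cL|\leq(1-c-\epsilon)n$, and put
\[
\theta=2^{n-|\cL|-cn-\epsilon n/2}\geq2^{\epsilon n/2},\qquad y=(c+3\epsilon/8)n\log2.
\]
Hypothesis~\ref{P1} holds because $\theta e^y=2^{n-|\cL|-\epsilon n/8}\leq2^{n-|\cL|-t}$. Hypothesis~\ref{P2} holds with $a=2^{-k}$. By~\eqref{second} and Markov's inequality, \ref{P3} holds with $q=b/p^2$. We have $mkq\leq\omega_kn$, where
\[
\omega_k=4k(1-\xi)^{k-1}/p^2\longrightarrow0\qquad\text{as }k\to\infty.
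\]

The first term of~\eqref{key} is at most $(e\omega_kn/t)^t$, which is at most $e^{-2n}$ for large $k$. Since $c<1$, the logarithm of the second term is at most
\[
-h\Bigl(c+\frac{3\epsilon}8\Bigr)n\log2+h\Bigl(c+\frac\epsilon8\Bigr)n\log2+\omega_kn+o(n)=(-5\log2+\omega_k+o(1))n.
\]
This is at most $-2n$ for large $k$ and $n$. There are at most $3^n$ consistent sets, and $3<e^2$. Hence w.h.p.\ every $t$-resilient $\cL$ of the permitted size has at least $2^{n-|\cL|-cn-\epsilon n/2}$ extensions. By Lemma~\ref{expand2}, this includes every $\epsilon k$-safe set of that size, which proves the lower bound in~\eqref{count}.

\subsection{Upper bound for large $k$}
Fix $\cL$ as before. Put $A_i=B(\cL)\land C_1\land\dots\land C_i$ and $\theta'=2^{n-|\cL|-cn+\epsilon n/2}$. When $|A_{i-1}|\geq\theta'$, write $\pi_i=\pi(A_{i-1},C_i)$. On this event, \eqref{second} gives
\[
\mean[e^{-h\pi_i}\mid C_1,\dots,C_{i-1}]\leq1-h2^{-k}+h^2b/2.
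\]
If $|A_m|>\theta'$, then $|A_{i-1}|\geq\theta'$ for every $i$, and
\[
\sum_{i=1}^m\pi_i\leq\log\frac{|A_0|}{|A_m|}\leq(c-\epsilon/2)n\log2.
\]
Apply Markov's inequality to $\prod_i1_{\{|A_{i-1}|\geq\theta'\}}e^{-h\pi_i}$. This gives
\begin{align*}
\prob(|A_m|>\theta')&\leq\exp\bigl(h(c-\epsilon/2)n\log2-hm2^{-k}+h^2mb/2\bigr)\\
&\leq\exp\bigl((-10\log2+2h^2(1-\xi)^{k-1}+o(1))n\bigr)\leq e^{-2n}
\end{align*}
for large $k$ and $n$. A union bound over $\cL$ completes the proof of Theorem~\ref{large}.\qed

\subsection{The nullity}
\begin{proof}[Proof of Theorem~\ref{nullity}]
We first bound the number of clauses that a partial assignment can make short. Let $0<\gamma\leq\epsilon^2/64$, and take $k$ large enough that $\gamma k\geq1$. Let $U$ be a set of at most $(1-\epsilon)n$ literals, not necessarily consistent. The probability that a loose clause has at most $\gamma k+1$ literals outside $U$ is at most
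\[
2^{H(2\gamma)k}\Bigl(\frac{1-\epsilon}2\Bigr)^{(1-\gamma)k-1}\leq2^{-k}e^{-\epsilon k/2}.
\]
The last inequality holds if $\gamma$ is small enough in terms of $\epsilon$, and $k$ is large. Fix such a $\gamma$. For $j=\lceil8n/(\epsilon k)\rceil$ and large $k$, the probability that $\varphi$ has $j$ such clauses is at most
\[
\bigl(ene^{-\epsilon k/2}/j\bigr)^j\leq e^{-\epsilon kj/4}\leq e^{-2n}.
\]
There are at most $4^n$ sets $U$, and $4<e^2$. Also $(\gamma k+1)\cdot8n/(\epsilon k)\leq\epsilon n/4$. So the following holds w.h.p.
\begin{enumerate}[label=(S)]
\item\label{S} For every set $U$ of at most $(1-\epsilon)n$ literals, fewer than $\epsilon n/(4(\gamma k+1))$ clauses have at most $\gamma k+1$ literals outside $U$.
\end{enumerate}
We assume~\ref{S}, together with the conclusion of Theorem~\ref{large} for $\gamma$ in place of $\epsilon$.

\emph{Lower bound on the adaptive nullity.} We keep the current assignment $\cL$ $\gamma k$-safe. Call an unfixed variable \emph{blocked} if it belongs to a clause that is not satisfied by $\cL$ and has fewer than $\gamma k+1$ unfixed variables. Suppose that $|\cL|\leq(1-c-\gamma)n$, so in particular $|\cL|\leq(1-\epsilon)n$. Property~\ref{S} with $U=-\cL$ shows that fewer than $\epsilon n/4$ variables are blocked, while at least $\epsilon n$ are unfixed. We name any unfixed variable that is not blocked. Whichever value it receives, the assignment remains $\gamma k$-safe. After $\lfloor(1-c-\gamma)n\rfloor$ rounds, it extends by Theorem~\ref{large}.

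\emph{Lower bound on the nullity.} Start with any set $S_0$ of
\[
\bigl\lfloor\min\{(1-\epsilon)/2,\,1-c-\gamma\}\,n\bigr\rfloor
\]
variables. For each clause with fewer than $\gamma k$ variables outside $S_0$, choose $\lceil\gamma k\rceil$ of its variables and remove from $S_0$ those that belong to it. Property~\ref{S} with $U=\pm S_0$ shows that fewer than $\epsilon n/4$ variables are removed. The remaining set $S$ has at least $(\min\{1/2,1-c\}-\epsilon)n$ elements when $n$ is large. Every clause has at least $\gamma k$ variables outside $S$. So every assignment of $S$ is $\gamma k$-safe, and $S$ is free by Theorem~\ref{large}. Both constructions take polynomial time.

\emph{Upper bounds.} Theorem~\ref{large} with $\cL=\emptyset$, together with~\eqref{chain}, bounds both nullities by $(1-c+\gamma/2)n$. Finally, a free set cannot contain all the variables of a clause. The probability that some set of at least $(1/2+\epsilon)n$ variables contains no clause is at most
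\[
2^n\exp\bigl(-m(1/2+\epsilon)^k\bigr)=2^n\exp\bigl(-(c\log2+o(1))(1+2\epsilon)^kn\bigr).
\]
Since $c\geq\epsilon$, this tends to zero when $k$ is large. Hence $\nul(\varphi)\leq(1/2+\epsilon)n$ w.h.p.
\end{proof}

\end{document}
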